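# Charged charm stars: an instability theorem and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial stability of charm stars carrying a net electric charge is investigated analytically, without adopting a model for the charge distribution. In the MIT bag model with arbitrary strange and charm masses, we prove that every star with central energy density $\epsilon_c\ge1201B$ and charge density $0\le\rho_e\le\epsilon$ is unstable. The proof extends to any nearly conformal core surrounded by an arbitrary envelope. We also prove that the restriction on the charge cannot be removed. If $\rho_e$ may reach $\sqrt{8/3}\,\epsilon$, radially stable charm stars exist for all sufficiently large $\epsilon_c$. Their charge-to-mass ratio can be arbitrarily small, and their mass and radius can approach those of any stable strange star.

## I. Introduction

How dense the matter in a stable compact star can be is a question for both Quantum Chromodynamics (QCD) and general relativity. Under the Bodmer-Witten hypothesis [1,2], the densest stars are made of quarks, and at very high central density they would contain charm. Neutral charm stars were studied by Kettner and collaborators [3] in the MIT bag model and by Jiménez and Fraga [4] in perturbative QCD. Both studies found them unstable against radial oscillations.

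A net charge shifts the onset of instability [5,6]. Gonçalves and Lazzari [7] computed the fundamental mode of charm stars for two charge distributions, found no stable configuration, and concluded that no electric charge can stabilize these objects. That conclusion extrapolates from a finite set of numerical models. Moreover, the pulsation equation printed in Ref. [7] is the one that Bissessur, Gammon and Mann [8] have since corrected, finding wider stability ranges for charged quark stars.

The rigorous results known to us concern neutral stars. Hadžić, Lin and Rein [9] proved instability at sufficiently large central redshift, and Hao and Xu [10] treated stars with a nonzero surface density. These statements are asymptotic and do not locate the instability relative to the charm threshold. Nearly extremal charged spheres have been found to be unstable [11] or stable [12,13], depending on the model and on the adiabatic index chosen for the perturbations. It remains open which charge distributions, if any, can stabilize charm matter.

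In this paper we will address both sides of this question. We will prove an instability theorem, with an explicit threshold below the charm onset of Ref. [7], for all charge distributions with $0\le\rho_e\le\epsilon$. We will then construct stable charm stars that exceed this bound by a factor smaller than 1.64. No stellar model is integrated numerically, and the constants in the proofs are values of elementary expressions.

The presentation proceeds as follows. Section II collects the stellar equations and the required properties of the equation of state (EoS). The two theorems are stated and proved in Sec. III, and our conclusions are given in Sec. IV.

## II. Formalism

We use geometric units and the line element $ds^2=e^{2\nu}dt^2-e^{2\lambda}dr^2-r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r+q^2/r^2$. Writing $w=\epsilon+P$, the structure equations are [14]

$$
\begin{aligned}
q'&=4\pi r^2\rho_ee^{\lambda}, & m'&=4\pi r^2\epsilon+\frac{qq'}{r},\\
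P'&=-w\nu'+\frac{qq'}{4\pi r^4}, & \nu'&=\Big(4\pi rP+\frac m{r^2}-\frac{q^2}{r^3}\Big)e^{2\lambda}.
\end{aligned}\tag{1}
$$

A star is a solution with a regular center, $e^{-2\lambda}>0$, piecewise continuous $\rho_e$, and a continuous pressure that first vanishes at $r=R$.

Radial oscillations in which each fluid shell keeps its charge obey $(\mathcal Pu')'+(\mathcal Q+\omega^2\mathcal W)u=0$, with $u=O(r^3)$ at the center and $\mathcal Pu'=0$ at the surface. The correct coefficients are [8,15]

$$
\begin{aligned}
\mathcal P&=e^{\lambda+3\nu}r^{-2}\gamma P,\qquad \mathcal W=e^{3\lambda+\nu}r^{-2}w,\\
\mathcal Q&=e^{\lambda+3\nu}r^{-2}\Big[w\nu'^2-\frac{4P'}r-we^{2\lambda}\Big(8\pi P+\frac{q^2}{r^4}\Big)\Big].
\end{aligned}\tag{2}
$$

Let $u_0\simeq r^3$ be the regular solution with $\omega=0$. We need two standard facts of Sturm-Liouville theory:

- If $I[u]=\int_0^R(\mathcal Pu'^2-\mathcal Qu^2)\,dr$ is negative for some trial function, then $\omega_0^2<0$.
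- For $\mathcal P(R)>0$, we have $\omega_0^2>0$ if and only if $u_0>0$ on $(0,R]$ and $u_0'(R)>0$.

It is convenient to define

$$
a=e^{-\lambda},\quad g=ra\nu',\quad k=a+g,\quad E=\frac qr,\quad x=8\pi r^2P,\quad h=8\pi r^2w .
$$

A dot will denote $d/d\tau=ra\,d/dr$. The center is at $\tau\to-\infty$, where $a=k=1$. Equations (1) give

$$
E^2=1+x-a^2-2ag,\tag{3}
$$
$$
\dot a=ag-\frac h2,\qquad \dot k=x+E^2-g^2=1-k^2+2x,\tag{4}
$$
$$
\dot E=4\pi r^2\rho_e-aE,\qquad \dot P=\rho_eE-wg,\tag{5}
$$
$$
a^2=1-\frac1r\int_0^r(8\pi r^2\epsilon+E^2)\,dr .\tag{6}
$$

In these variables

$$
\mathcal Q=-e^{3\lambda+3\nu}r^{-4}\,(w\dot k+4a\dot P).\tag{7}
$$

With $s=ru_0'/u_0$ and $\psi=\gamma Ps$, the equation for $u_0$ takes the Riccati form

$$
r\psi'=\psi\Big(3-s-2r\nu'-\frac h{2a^2}\Big)+\frac{w\dot k+4a\dot P}{a^2}.\tag{8}
$$

We will often use the following comparison argument. If a quantity satisfies a bound at the center, and moves toward that bound whenever it violates it, then it never violates it. Three inequalities follow:

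$$
g\ge1-a\ge0,\qquad g+2a\le2,\qquad E^2\le g^2 .\tag{9}
$$

- The first always holds, by Eq. (6) and $\dot k\ge1-k^2$.
- The second holds as long as $w\ge4P$, since then $\dot g+2\dot a\le1-a^2-ag-g^2\le1-(g+2a)^2/4$.
- The third holds as long as $P$ is nonincreasing. Indeed, $\Delta=g^2-E^2=k^2-1-x$ then obeys $\dot\Delta\ge-2k\Delta$.

Regarding the EoS, we consider the MIT bag model [16] in $\beta$-equilibrium, with massless $u,d,e$ and arbitrary masses for $s,c,\mu$. As in Ref. [7], the net charge is neglected in the composition. Let $\Pi=P+B$, where $B$ is the bag pressure, and let $\gamma$ be either the equilibrium index or the index at frozen composition. We will only need the bounds

$$
4\Pi\le w\le5\Pi,\qquad \frac w4\le\gamma P\le\frac75\Pi,\qquad \frac14\le\frac{dP}{d\epsilon}\le\frac13 .\tag{10}
$$

To derive them, note that each pair $j=(u,c),(d,s),(e,\mu)$ shares a chemical potential $\mu_j$ and a degeneracy $N_j$. Let $v$ be the Fermi velocity of the heavy member, equal to zero below its threshold, and let $C_j=N_j\mu_j^4/6\pi^2$. The enthalpy, pressure and frozen bulk modulus of the pair are

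$$
w_j=C_j(1+v^3),\qquad p_j=\tfrac14C_j(1+F),\qquad K_j=\tfrac13C_j(1+v^5),
$$

where

$$
\tfrac45v^5+\tfrac4{35}v^7\le F\equiv4\int_0^v\frac{y^4\,dy}{\sqrt{1-v^2+y^2}}\le v^4 .
$$

Since $4v^3(1-v^2)\le1$ and $v^5(16-12v^2)\le5$, we obtain $4p_j\le w_j\le5p_j$ and $K_j\le7p_j/5$. Also $K_j\le w_j/3$. Relaxing the composition can only lower the modulus, so only the lower bound on $dP/d\epsilon$ remains to be shown.

For this purpose we use $\mu_j^2\,dn_j/d\mu_j=3C_j(1+v)\le4w_j$. Along the neutral equilibrium sequence, a variation normalized to $\delta n_B/n_B=1$ has $\delta\epsilon=w=\sum\mu_j\delta n_j$ and $\delta P=\sum\delta\mu_j\delta n_j$. The Cauchy-Schwarz inequality gives $w^2\le4w\,\delta P$, which completes Eq. (10).

## III. Results

We consider first the stars whose charge density does not exceed their energy density. In the following statement $B\ge0$ may be any constant.

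**Theorem 1.** *Let $|\rho_e|\le\epsilon$ throughout a star, and let $\Pi_c\ge300B$. Call the region $\Pi\ge\Pi_c/300$ the core, and assume that in it*

$$
\rho_e\ge0,\qquad 4\Pi\le w\le5\Pi,\qquad \gamma P\le\tfrac75\Pi .
$$

*Then $\omega_0^2<0$, whatever the EoS outside the core.*

The idea is that stability would force the pressure to fall more slowly than $r^{-2}$, which Eq. (6) forbids.

*Reduction to the core.* Equations (3)–(5) give

$$
\frac d{d\tau}(a\pm E)=\frac{1-(a\pm E)^2}2-4\pi r^2(\epsilon\mp\rho_e).
$$

Hence $|E|\le1-a$, a spherical form of the Gibbons-Hull bound [17]. Setting $d=1-a$ and $\kappa=k-1$, so that $g=d+\kappa$, we find from Eq. (3)

$$
g-|E|\ge\kappa\ge\frac x{2a}.\tag{11}
$$

It follows that $-\dot P\ge wx/2a$ and $\dot k\le x$. Thus the pressure decreases outward and, by Eq. (7), $\mathcal Q>0$ inside the star.

Suppose that $u_0'$ vanishes at some $r_*<R$. The trial function equal to $u_0$ for $r<r_*$ and constant beyond has $I=-u_0(r_*)^2\int_{r_*}^R\mathcal Q\,dr<0$, and the star is unstable. We therefore assume that $u_0'>0$ inside the core and derive a contradiction.

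*A growth inequality.* Define

$$
\phi=\frac\psi{4\Pi}>0,\qquad X=\frac{8\pi r^2\Pi}{a^2},\qquad \eta=\frac w{4\Pi},\qquad \delta=-\frac{r\Pi'}\Pi .
$$

The hypotheses imply $1\le\eta\le5/4$, $s\ge20\phi/7$ and $\phi(0)\le21/20$. Since $\rho_e\ge0$, they also imply $0\le\delta\le5r\nu'$. Equation (8) becomes

$$
r\phi'=-(1-\phi)\delta-2\phi r\nu'+\phi(3-s)-\eta Y,\tag{12}
$$

with $Y=2\phi X+(g^2-E^2-x)/a^2$.

Equation (9) gives $d\ge\kappa$, so Eq. (11) yields $g^2-E^2\ge\kappa^2+2\kappa d\ge3x^2/4a^2$. As $x/a^2\le X$, we obtain

$$
Y\ge2\phi X-f(X),\qquad
f(X)=\begin{cases}X-\tfrac34X^2,&X\le2/3,\\ 1/3,&X\ge2/3.\end{cases}
$$

The right side of Eq. (12) is negative for $21/20<\phi<5/3$. Therefore $\phi\le21/20$ in the whole core.

We now introduce

$$
z=1-\tfrac35\phi\in[0.37,1),\qquad Z=8\pi r^2\Pi\,z^{5/3}.
$$

The exponent is chosen so that the terms with $\delta$ and $\nu'$ in $rZ'/Z$ combine into $2\phi(5r\nu'-\delta)/5z$, which is nonnegative. Consequently,

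$$
\frac{rZ'}Z\ge2-\frac{\phi(3-20\phi/7)-\eta\,[2\phi X-f(X)]}z.\tag{13}
$$

On the other hand, $\epsilon\ge3\Pi$ and $\Pi$ is decreasing, so Eq. (6) gives $8\pi r^2\Pi\le1-a^2$. This implies

$$
Z\le z^{5/3}\frac X{1+X}<1.\tag{14}
$$

*The central region.* Let $t=8\pi r^2\Pi_c$, and consider first $t\le1/4$. By Eqs. (4) and (11), $\dot\kappa\le4a\kappa-2\kappa\le2a\kappa$. Thus $\kappa/r^2$ does not exceed its central value $4\pi P_c$, and $\kappa\le t/2$.

Next, $h\le5x+40\pi r^2B\le10a\kappa+t/60$. As long as $a\ge1/12$, this gives

$$
(rd)'=\frac h{2a}-\kappa\le2.1\,t .
$$

Hence $d\le0.7t$, which also keeps $a$ above $1/12$. We conclude that $r\nu'\le1.2t/(1-0.7t)$, and integrating $\delta\le5r\nu'$ yields

$$
\Pi/\Pi_c\ge(1-0.7t)^{30/7}\ge1-3t .\tag{15}
$$

We compare $Z$ with

$$
Z_b=t(1-0.7t)^{30/7}z_b^{5/3},\qquad z_b=0.37+\tfrac38t .
$$

At the center $Z/Z_b\ge1$. Wherever $Z<Z_b$, Eq. (15) forces $z<z_b$, and therefore

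$$
2\phi X-f(X)\ge(2\phi-1)X\ge(1.1-1.25t)\,t\,(1-3t).
$$

Using $\phi(3-20\phi/7)\le5(z-0.37)$ in Eq. (13), we find at such points

$$
r\Big(\ln\frac Z{Z_b}\Big)'\ge\frac t{z_b}\Big[\frac{6z_b}{1-0.7t}-\frac{25}8+(1.1-1.25t)(1-3t)\Big].
$$

The bracket is at least $0.195-0.746t+5.325t^2$, which is positive. Thus $Z\ge Z_b$ for $t\le1/4$, and in particular $Z\ge0.0304$ at $t=1/4$.

*The rest of the core.* Given a slope $\theta\le3/2$, put $\ell=2-\theta$. By Eq. (13), $rZ'/Z\ge\theta$ whenever

$$
H\equiv\ell-\big(3+\tfrac35\ell\big)\phi+\tfrac{20}7\phi^2+\eta\,[2\phi X-f(X)]\ge0 .
$$

Minimizing over $X$ and $\eta$ gives

$$
H\ge H_1(\phi)=\ell-\big(3+\tfrac35\ell\big)\phi+\tfrac{20}7\phi^2-\tfrac5{12}\max(1-2\phi,0)^2 .
$$

Minimizing instead over $\phi$ and $\eta$ gives, for $X\le2/3$,

$$
H\ge H_2(X)=\ell-\tfrac7{80}\big(3+\tfrac35\ell\big)^2+\big(\tfrac1{20}+\tfrac{21}{100}\ell\big)X+\tfrac25X^2 .
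$$

The function $H_1$ decreases on $[0,0.52]$ and $H_2$ is increasing. For $X\ge2/3$, $H$ itself increases with $X$.

For $\theta=0.78$, $H_1$ is positive everywhere, because its quadratic part has a negative discriminant and $H_1$ decreases up to $\phi=1/2$. Larger slopes are listed in Table I.

**Table I.** Constants used in the proof of Theorem 1.

| $i$ | $\theta_i$ | $\phi_i$ | $X_i$ | $Z_i$ | $t_i$ |
|---|---|---|---|---|---|
| 0 | 0.78 | – | – | 0.0304 | 0.25 |
| 1 | 0.85 | 0.52 | 0.125 | 0.060 | 1.43 |
| 2 | 0.90 | 0.48 | 0.20 | 0.095 | 4.22 |
| 3 | 1.00 | 0.40 | 0.34 | 0.161 | 13.7 |
| 4 | 1.25 | 0.21 | 0.64 | 0.312 | 51.5 |
| 5 | 1.50 | 0.05 | 1 | 0.476 | 102 |
| 6 | – | – | – | 1 | 275 |

Substitution shows that $H_1(\phi_i)\ge0$ in rows 1–5 and $H_2(X_i)\ge0$ in rows 1–4. In row 5, at $X=1$, one has $H\ge1/2-\eta/3-(7/80)(3.3-2\eta)^2$. This is concave in $\eta$ and positive at $\eta=1$ and $\eta=5/4$.

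In each of these rows, $H<0$ therefore requires both $\phi>\phi_i$ and $X<X_i$. By Eq. (14), it then requires

$$
Z<\big(1-\tfrac35\phi_i\big)^{5/3}\frac{X_i}{1+X_i}\le Z_i .
$$

We have shown that $rZ'/Z\ge\theta_i$ whenever $Z\ge Z_i$.

The last column satisfies $t_{i+1}\ge t_i(Z_{i+1}/Z_i)^{2/\theta_i}$. By induction, $Z\ge Z_i$ at $t=t_i$ if the core extends that far. Since $Z<1$, the core has $t<275$. Since $\theta_i<2$, we also have $Z/t\ge Z_{i+1}/t_{i+1}$ for $t_i\le t\le t_{i+1}$. Hence

$$
\Pi/\Pi_c\ge Z/t\ge1/275
$$

throughout the part of the core with $t\ge1/4$, while Eq. (15) covers $t\le1/4$. But $\Pi$ must reach $\Pi_c/300$, because $\Pi=B\le\Pi_c/300$ at the surface. This contradiction proves Theorem 1. ∎

In the MIT bag model, Eq. (10) supplies the assumptions on the EoS and gives $\epsilon\le4\Pi+B$. All stars with $0\le\rho_e\le\epsilon$ are therefore unstable when

$$
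\epsilon_c\ge1201\,B .\tag{16}
$$

For $B=60\ \mathrm{MeV\,fm^{-3}}$ this threshold is $72.1\ \mathrm{GeV\,fm^{-3}}$. It lies below the charm onset of $153.7\ \mathrm{GeV\,fm^{-3}}$ quoted in Ref. [7] for every $B\le127\ \mathrm{MeV\,fm^{-3}}$.

The two distributions of Ref. [7] are included in the following ranges:

- $\rho_e=\alpha\epsilon$, for all $0\le\alpha\le1$.
- $q=\beta r^3$, for all $0\le\beta\le16\pi B/3$, since $\epsilon\ge4B$. For $B=60\ \mathrm{MeV\,fm^{-3}}$ the upper limit is $9\times10^{-4}\,M_\odot\,\mathrm{km^{-3}}$.

We now ask whether the instability survives for larger charge densities. The answer is negative.

**Theorem 2.** *In the MIT bag model, take any neutral star with $\omega_0^2>0$, mass $M_0$ and radius $R_0$. For every sufficiently large $\epsilon_c$ there is a star with that central density, nonincreasing pressure and*

$$
0\le\rho_e\le\sqrt{8/3}\;\epsilon,\qquad \omega_0^2>0 .
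$$

*Its mass, radius and total charge tend to $M_0$, $R_0$ and $0$ as $\epsilon_c\to\infty$.*

Let $P_0$ and $w_0$ be the central pressure and enthalpy of the neutral reference star. We will replace its center by a small charged structure made of four layers: a core, a mantle, a neutral shell and a throat. Below, $o(1)$ refers to $\epsilon_c\to\infty$, and $c_0$ denotes positive constants independent of $\epsilon_c$.

We follow $u_0$ through the variable $\xi=-a\psi/w$. With $\Lambda=-\dot w/w$, Eq. (8) gives

$$
\dot\xi=-\xi\Big(g-3a+\frac ha-\Lambda\Big)+\frac w{\gamma P}\xi^2-\dot k-\frac{4a\dot P}w .\tag{17}
$$

As long as $\xi$ is bounded above, $u_0$ has no zero. By Eq. (10), $w/\gamma P\le4$, and $\Lambda/5\le-\dot P/w\le\Lambda/4$ when $\Lambda\ge0$.

A layer of constant pressure is obtained by choosing $\rho_e=wg/E$. In such a layer, Eqs. (4) and (5) and $x\le h/4$ give

$$
\ddot k=-2k\dot k+4ax,\qquad
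\frac d{d\tau}\big(g^2-\tfrac32E^2\big)\le-2k\big(g^2-\tfrac32E^2\big).\tag{18}
$$

The conditions $\dot k>0$ and $g^2\le3E^2/2$ are therefore preserved outward. The second one implies $\rho_e\le\sqrt{3/2}\,w\le\sqrt{8/3}\,\epsilon$.

*Core.* We start with $P=P_c$ constant, which corresponds to $\rho_e^2=w(\epsilon+3P)$ at the center. Both conditions above hold for $r>0$. Hence $\mathcal Q<0$ and $\xi<0$.

At the center $h/ag=6w/(\epsilon+3P)<8$, while Eq. (6) gives $a^2\le1-h/4$. Since $g\le2$, the inequality $h<8ag$ must fail before $h$ reaches 4. We end the core at the first radius $r_1$ where $h=8ag$.

At that radius $a^2+2ag\le1$, so Eq. (3) gives $E^2\ge x$. For $P_c\ge15B$ it follows that $g^2\ge x\ge3h/16=3ag/2$. Thus $g\ge3a/2$ and $a\le1/2$. The small parameter of the construction is $b=8\pi r_1^2w_0\le4w_0/w_c$.

*Mantle.* We continue by imposing $h=8ag$. The EoS then closes Eqs. (4), and Eqs. (3) and (5) determine $E$ and $\rho_e$. We have $\dot a=-3ag\le-3a/2$, so $a$ decays exponentially and $r\le e^{1/3}r_1$. Moreover,

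$$
\tfrac85ag-o(1)\le x\le2ag,\qquad \Lambda=3g-a-\dot k/g .
$$

Equation (9) gives $ag\le1/2$, and hence $E^2\ge1-a^2-2ag/5-o(1)>1/2$.

As long as $P$ is nonincreasing, $-g^2\le\dot k\le x$, so that $3(g-a)\le\Lambda\le4g$. Since $g>a$, the pressure indeed keeps decreasing. Equation (5) now gives

$$
0\le\rho_eE\le\tfrac15(2g+3a)\,w\le\tfrac45w .
$$

Thus $\rho_e<\sqrt{3/2}\,w$, and the required bound on the charge holds.

We claim that $\xi<1/2$ in the mantle. Since $a\le g$, we have $-\dot k=g^2-1+a^2+2ag-2x\le g^2-1+o(1)$. At $\xi=1/2$, Eq. (17) therefore gives

$$
\dot\xi\le1+a(1-a)-3g(1-a)+(g^2-1)\frac{2g+2a+1}{2g}+o(1).
$$

The explicit expression increases with $a$ in the allowed region $a\le1/2$, $1/2\le g\le2-2a$. There are two cases:

- For $g\le1$, setting $a=1/2$ bounds it by $g^2-3g/2+1/4\le-1/4$.
- For $g=1+y\ge1$, setting $a=1-g/2$ gives $-(1-3y+7y^2+5y^3)/4g<-1/12$.

This proves the claim.

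We end the mantle where $w=\chi w_0$, with $\chi\in[1,200]$ to be chosen below. Since $\Lambda\le8$, its length in $\tau$ diverges with $\epsilon_c$. In its outer half $a$ and $x$ are $o(1)$, and Eq. (4) gives $g=1+o(1)$. There, for $0\le\xi\le1/2$,

$$
\dot\xi\le-[6-o(1)]\,\xi+4\xi^2+o(1).
$$

At the end of the mantle we thus have

$$
a=O(b),\qquad h=O(b),\qquad g=1+o(1),\qquad \xi\le o(1).\tag{19}
$$

*Neutral shell.* We set $\rho_e=0$ until $w=w_0$. Here $4g\le\Lambda\le5g$, so the length of the shell is bounded and is at least $(\ln\chi)/5-o(1)$. The ratio $\iota=a/h$ obeys

$$
\dot\iota=\iota\,(g-2a+\Lambda)-\tfrac12\tag{20}
$$

and starts at $1/8+o(1)$. The estimates (19) persist over a bounded interval. Since $\iota-1/10$ grows at a rate of at least $5-o(1)$, the final value of $\iota$ exceeds 2 for $\chi=200$. For $\chi=1$ it is below $1/4$.

*Throat.* We now keep $P=P_0$ constant, reset $\tau=0$, and put $L=b^{-1/2}$. While $1/4\le\iota\le2$ and $\tau\le L$, we have $\dot h=2ah\le4h^2$. Hence $a$, $h$ and $x$ remain of order $b$, and $g$ and $E$ remain $1+o(1)$. In particular $g^2<3E^2/2$, so the bound on the charge holds in the whole layer.

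By Eq. (20) with $\Lambda=0$, $\iota$ decreases at $\iota=1/4$ and increases for $\iota\ge1$. Consider $\iota(L)$, with the convention that it equals $1/4$ or $2$ if the corresponding level has already been reached or passed. This is a continuous function of $\chi$ that takes both values. We choose $\chi$ so that $\iota(L)=1$, and then $1/4<\iota\le1$ on $[0,L]$.

In this interval $4ax\ge c_0b^2$. Equation (18) gives $\dot k\ge-o(1)$ throughout and, since $e^{-L}\ll b^2$, $\dot k\ge c_0b^2$ for $\tau\ge L/2$. For $0\le\xi\le1/8$, Eq. (17) gives $\dot\xi\le-\xi-\dot k$. Therefore $\xi\le o(1)$ up to $L/2$, and $\xi<0$ at $\tau=L$. The long throat has damped the effect of the dense core on the mode.

We keep $P=P_0$ beyond $\tau=L$. The conditions $\dot k>0$ and $\xi<0$ persist, so $1\le k\le\sqrt{1+2x}$. The positive variable $\sigma=\dot u_0/u_0$ obeys

$$
\dot\sigma=\sigma\Big(3a-g-\frac ha-\sigma\Big)+\frac w{\gamma P}\,\dot k .\tag{21}
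$$

While $a\le1/8$, Eq. (20) preserves $\iota\ge1$. It follows that $\dot a\ge3a/8$ and $d\ln h/da\le16/3$, so $h$ is still $O(b)$ when $a=1/8$. We next use $\dot a\ge a(1-a)-h/2$ together with Eqs. (18) and (21). After a further bounded interval, they give $a\ge0.9$ and $\sigma\ge c_0b$.

From that point we continue for an interval $\frac9{20}|\ln b|$. During it $h=O(b^{1/10})$ and $\dot\sigma\ge\sigma(5/2-\sigma)$. Thus $\sigma$ reaches 2 within $\frac25|\ln b|+O(1)$. It has the remaining, diverging interval to relax under $\dot\sigma=\sigma[3-\sigma+o(1)]+o(1)$. At the final radius $r_2$ we obtain

$$
r_2=o(1),\quad P=P_0,\quad m=o(r_2),\quad q=o(r_2),\quad s=3+o(1).\tag{22}
$$

*Outer star.* For $r>r_2$ we set $\rho_e=0$. The equations are those of the reference star, apart from terms $m(r_2)/r$ and $q^2/r^2$ that are bounded by $o(1)\,r_2/r$. Their integrated effect on the pressure is $o(1)$. By Gronwall's inequality, $P$, $a$ and $g$ converge uniformly to their reference values. Since $P'(R_0)<0$, the radius and mass converge too, and the total charge tends to zero.

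The coefficients of Eq. (8) also converge uniformly. Fix a small radius $r_3$. On $[r_2,r_3]$ both stars have $s$ close to 3, where Eq. (8) damps the difference between two solutions at a rate close to 3 per unit of $\ln r$. By Eq. (22), the two functions $\psi$ differ by $o(1)$ at $r_3$.

Continuous dependence carries this agreement to the surface. Therefore $u_0>0$ on $(0,R]$ and $u_0'(R)>0$, as in the reference star. This gives $\omega_0^2>0$ and proves Theorem 2. ∎

Reference stars exist, since a neutral strange star of small central pressure has $s\simeq3$ everywhere. The stars of Theorem 2 contain charm and satisfy every assumption of Theorem 1 except $|\rho_e|\le\epsilon$. The largest coefficient $\alpha_*$ up to which the condition $0\le\rho_e\le\alpha_*\epsilon$ excludes stable stars in the range (16) thus obeys

$$
1\le\alpha_*\le\sqrt{8/3}\simeq1.63 .
$$

The throat is a nearly extremal region of the kind found in quasiblack holes [13,18]. In our construction its adiabatic index is fixed by the quark matter EoS, and the whole structure lies inside an ordinary strange star. Its redshift diverges with $\epsilon_c$, so the large-redshift instability of neutral stars [9,10] does not extend to charged stars in general.

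## IV. Summary

We have investigated the radial stability of charged charm stars for general charge distributions. We proved that all MIT bag model stars with $0\le\rho_e\le\epsilon$ and $\epsilon_c\ge1201B$ are unstable, and that only a nearly conformal core is needed for this conclusion. We also constructed stable charm stars with $\rho_e\le\sqrt{8/3}\,\epsilon$ and arbitrarily small total charge. The instability of charm stars is therefore not independent of their charge. It is guaranteed by a bound on the local ratio $\rho_e/\epsilon$, whereas no positive upper bound on the charge-to-mass ratio can guarantee it.

The constant in Theorem 1 is not optimized, and the density threshold in Theorem 2 is not explicit. Theorem 2 concerns linear radial perturbations with the charge carried by the fluid. It does not show that real quark matter, which conducts and is subject to pair creation, could retain the required charge. The exact value of $\alpha_*$ and the nonradial stability of these configurations remain open.
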